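\documentclass[11pt,a4paper]{article}
\usepackage[a4paper]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\F}{\mathbb{F}_2}
\newcommand{\B}{\mathcal{B}}
\DeclareMathOperator{\CTP}{CTP}
\DeclareMathOperator{\TP}{TP}
\DeclareMathOperator{\rank}{rank}

\title{Cyclic Transversal Polytopes of Rank Two: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Frede, Kaibel, and Merkert proved that the lifted odd-set inequalities describe all cyclic transversal polytopes of rank at most two. We give a short, self-contained proof. An arbitrary valid inequality is normalized at a cheapest transversal, with no requirement that this transversal be cyclic. All coefficients are then nonnegative, and the inequality follows from three lifted odd-set inequalities by a single estimate. The same change of coordinates shows, without induction, that the lifted odd-set inequalities define facets of the full cyclic transversal polytopes.
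\end{abstract}

\section{Introduction}

This note concerns linear descriptions of the following polytopes, which were introduced by Frede, Kaibel, and Merkert~\cite{FKM}. We write $\F$ for the field with two elements and $[n]$ for $\{1,\dots,n\}$.

\begin{definition}
Let $d\ge1$ and $n\ge2$. A \emph{block configuration} $\B=(\B(1),\dots,\B(n))$ consists of non-empty subsets of $\F^d$, its \emph{blocks}, and $\rank(\B)$ is the dimension of the span of their union. A sequence in $(\F^d)^n$ is \emph{cyclic} if its entries add up to zero. The elements $\xi$ of $\B(1)\times\dots\times\B(n)$ are the \emph{transversals} of $\B$. The \emph{incidence vector} of $\xi$ has a coordinate $x^i_\omega$ for each $i\in[n]$ and $\omega\in\B(i)$, which is one if $\xi(i)=\omega$ and zero otherwise. The incidence vectors of the cyclic transversals have as their convex hull the \emph{cyclic transversal polytope} $\CTP(\B)$. If every block equals $\F^d$, this polytope is called \emph{full} and is denoted by $\CTP(d,n)$.
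\end{definition}

Thus $\CTP(\B)$ lies in the \emph{transversal polytope} $\TP(\B)$, the set of all $x\ge0$ that solve the \emph{transversal equations}
\[
  \sum_{\omega\in\B(i)}x^i_\omega=1\qquad(i\in[n])\,.
\]

The polytope $\CTP(1,n)$ is a copy of the parity polytope, which Jeroslow~\cite{Jeroslow} described by odd-set inequalities. The main theorem of~\cite{FKM} says that liftings of these inequalities cut $\CTP(\B)$ out of $\TP(\B)$ whenever $\rank(\B)\le2$. The same system has been used as a relaxation for decoding non-binary codes~\cite{LiuDraper}.

We know of two earlier proofs. Mauhar, Rusinko, and Vernon~\cite{MRV} treated the essential case $\CTP(2,n)$, which in phylogenetics is the Kimura-3 polytope of a claw tree. They exclude fractional vertices by counting fractional entries and tight inequalities after a change of coordinates, and they settle two exceptional patterns by a parity argument. The proof in~\cite[Thm.~5.3]{FKM} shifts a cheapest cyclic transversal to zero. This leaves negative costs in up to two blocks. Dual multipliers are then constructed separately for two sign patterns, for one of them through an auxiliary linear program.

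We keep from~\cite{FKM} the use of shifts and the plan of deriving each valid inequality from the proposed ones. The simplification comes from shifting by a cheapest transversal among \emph{all} transversals. This leaves no negative costs, hence no sign patterns to distinguish, and only two minima remain to be compared. The resulting normal form, with nonnegative coefficients and a non-zero group element to be reached, is modeled on Gomory's group polyhedra~\cite{Gomory}. Starting from the coordinatewise best word and repairing its sum is also the idea of Wagner's decoding rule for a parity check~\cite{SilvermanBalser}.

After rewriting the lifted odd-set inequalities in a convenient form (Section~\ref{sec:los}), we prove the theorem (Section~\ref{sec:ranktwo}). The only outside fact we use is that a polytope is the solution set of its valid inequalities. As a supplement we shorten the proof of the facet theorem of~\cite{FKM} (Section~\ref{sec:facets}).

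\section{Lifted odd-set inequalities}
\label{sec:los}

Throughout, we put $x^i_\omega\coloneqq0$ for $\omega\notin\B(i)$.

\begin{definition}[\cite{FKM}]
For a non-zero linear form $\varphi:\F^d\to\F$ and a set $I\subseteq[n]$ of odd cardinality, the \emph{lifted odd-set inequality} (\emph{LOS inequality}) is
\[
  \sum_{i\in I}\ \sum_{\omega:\varphi(\omega)=0}x^i_\omega
  +\sum_{i\notin I}\ \sum_{\omega:\varphi(\omega)=1}x^i_\omega\ \ge\ 1\,.
\]
\end{definition}

Every odd set can be written as $I=\{i:\varphi(\sigma(i))=1\}$ for a sequence $\sigma\in(\F^d)^n$, and a set of this form is odd exactly if $\varphi(\sum_i\sigma(i))=1$. This yields the following.

\begin{remark}\label{rem:los}
The LOS inequalities are precisely the inequalities
\begin{equation}\tag{$L(\sigma,\varphi)$}
  \sum_{i=1}^n\ \sum_{\omega:\varphi(\omega)=1}x^i_{\sigma(i)+\omega}\ \ge\ 1
\end{equation}
with $\sigma\in(\F^d)^n$ and a linear form $\varphi$ satisfying $\varphi(\sum_i\sigma(i))=1$.
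\end{remark}

At the incidence vector of a transversal $\xi$, the left-hand side counts the indices $i$ with $\varphi(\sigma(i)+\xi(i))=1$. For cyclic $\xi$ this number is odd. Hence the LOS inequalities are valid for $\CTP(\B)$.

\section{Block configurations of rank at most two}
\label{sec:ranktwo}

\begin{theorem}[{\cite[Cor.~5.2, Thm.~5.3]{FKM}}]\label{thm:main}
If $\B$ is a block configuration with $\rank(\B)\le2$, then
\[
  \CTP(\B)=\{x\in\TP(\B): x\text{ satisfies all LOS inequalities}\}\,.
\]
\end{theorem}

\begin{proof}
Let $V\subseteq\F^d$ be a two-dimensional subspace containing all blocks. (If $d=1$, first append a zero coordinate to all vectors. The only new LOS inequalities come from the form vanishing on all blocks, and on $\TP(\B)$ they read $|I|\ge1$.) Linear forms on $V$ extend to $\F^d$, so we may use them in Remark~\ref{rem:los}.

The inclusion $\subseteq$ was noted above. For the converse, let $x\in\TP(\B)$ satisfy all LOS inequalities, and let $c^Ty\ge\gamma$ be valid for all $y\in\CTP(\B)$. We have to show $c^Tx\ge\gamma$.

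\paragraph{Normalization.}
For each $i$, choose $\sigma(i)\in\B(i)$ with the smallest coefficient $c^i_{\sigma(i)}$. By subtracting multiples of the transversal equations we may assume $c^i_{\sigma(i)}=0$ for all $i$, and thus $c\ge0$. If now $\gamma\le0$ we are done, so we scale to $\gamma=1$. Put $c^i_\omega\coloneqq1$ for $\omega\in V\setminus\B(i)$. This does not change $c^Tx$, and every cyclic sequence $\xi\in V^n$ has cost $\sum_i c^i_{\xi(i)}\ge1$.

Since $\sigma$ has cost zero, its sum $t\coloneqq\sum_i\sigma(i)$ is non-zero. Thus $V=\{0,t,u,v\}$ with $u+v=t$. For $\omega\in V$ write
\[
  f_i(\omega)\coloneqq c^i_{\sigma(i)+\omega}\,,\qquad
  p_i(\omega)\coloneqq x^i_{\sigma(i)+\omega}\,,\qquad
  p(\omega)\coloneqq\sum_{i=1}^n p_i(\omega)\,.
\]

\paragraph{Bounding the coefficients.}
We can make $\sigma$ cyclic by adding $t$ to one entry, or by adding $u$ and $v$ to two different entries. Therefore
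\begin{equation}\label{eq:repair}
  f_i(t)\ge1\quad\text{for all }i
  \qquad\text{and}\qquad
  f_i(u)+f_j(v)\ge1\quad\text{for all }i\ne j\,.
\end{equation}
Let $\alpha\coloneqq\min_i f_i(u)$ be attained at $i=k$, let $\beta\coloneqq\min_i f_i(v)$, and let $\delta\coloneqq\max\{0,1-\alpha-\beta\}$. Then
\[
  f_i(u)\ge\alpha+\delta\quad\text{and}\quad f_i(v)\ge\beta+\delta
  \qquad\text{for all }i\ne k\,.
\]
This is clear if $\delta=0$. If $\delta>0$, then \eqref{eq:repair} gives $f_i(v)\ge1-\alpha=\beta+\delta>\beta$ for all $i\ne k$. So $f_k(v)=\beta$, and \eqref{eq:repair} gives $f_i(u)\ge1-\beta=\alpha+\delta$ for all $i\ne k$. With $q\coloneqq\sum_{i\ne k}(p_i(u)+p_i(v))$ we obtain
\begin{equation}\label{eq:bound}
  c^Tx\ \ge\ p(t)+\alpha\,p(u)+\beta\,p(v)+\delta\,q\,.
\end{equation}

\paragraph{Applying three LOS inequalities.}
Let $m\coloneqq\min\{p(u),p(v)\}\ge0$. For the forms with kernels $\{0,v\}$ and $\{0,u\}$, the inequalities $L(\sigma,\varphi)$ read $p(t)+p(u)\ge1$ and $p(t)+p(v)\ge1$. Hence $p(t)+m\ge1$.

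Let $\sigma'$ arise from $\sigma$ by adding $u$ to the $k$-th entry, so that $\sigma'$ has sum $v$. For the form with kernel $\{0,t\}$, the inequality $L(\sigma',\varphi)$ reads $p_k(0)+p_k(t)+q\ge1$. By the $k$-th transversal equation this means $q\ge p_k(u)+p_k(v)$. Adding $q$ to both sides gives $2q\ge p(u)+p(v)$, hence $q\ge m$.

As $\alpha,\beta,\delta\ge0$ and $\alpha+\beta+\delta\ge1$, the bound~\eqref{eq:bound} now yields
\[
  c^Tx\ \ge\ p(t)+(\alpha+\beta+\delta)\,m\ \ge\ p(t)+m\ \ge\ 1\,.\qedhere
\]
\end{proof}

The bound~\eqref{eq:bound} has a familiar meaning. The second condition in~\eqref{eq:repair} describes the fractional node covers of $K_{n,n}$ minus a perfect matching. The sums $p(u)$, $p(v)$, and $q$ are the weights of three node covers of that graph, namely its two sides and the set of all nodes with index other than $k$. The comparison of $\alpha$ and $\beta$ thus verifies by hand a very special case of the classical integrality of bipartite node covers.

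\section{Facets of full CTPs}
\label{sec:facets}

Coordinates relative to a non-cyclic sequence also remove the induction on $d$ from the proof that LOS inequalities define facets. For completeness we include the nonnegativity constraints, for which the argument is that of~\cite{FKM}.

\begin{theorem}[{\cite[Thm.~4.4]{FKM}}]
Let $d\ge1$ and $n\ge3$.
\begin{enumerate}
  \item The transversal equations define the affine hull of $\CTP(d,n)$, whose dimension is therefore $n(2^d-1)$.
  \item Each LOS inequality defines a facet of $\CTP(d,n)$.
  \item If $(d,n)\ne(1,3)$, then so does each nonnegativity constraint.
\end{enumerate}
\end{theorem}

\begin{proof}
Given a sequence $\sigma$ with sum $t$, the cyclic transversals are the sequences $\sigma+\tau$ with $\sum_i\tau(i)=t$. We specify $\tau$ by some of its entries, the others being zero. For an equation $c^Tx=\gamma$ we write $f_i(\omega)\coloneqq c^i_{\sigma(i)+\omega}$, and we arrange $f_i(0)=0$ for all $i$ by subtracting multiples of the transversal equations. At $\sigma+\tau$ the equation then reads $\sum_i f_i(\tau(i))=\gamma$. We will use that three or more real numbers whose pairwise sums vanish are all zero.

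\paragraph{Statements 1 and 2.}
The face $F$ defined by $L(\sigma,\varphi)$ contains the vertex given by $\sigma+\tau$ exactly if $\varphi(\tau(i))=1$ holds for a single index $i$. Let $c^Tx=\gamma$ hold on $F$, and let $i,j,k$ be any three distinct positions. Placing $t$ at $k$ shows $f_k(t)=\gamma$. For $\varphi(\omega)=0$, placing $\omega,\omega,t$ at $i,j,k$ shows $f_i(\omega)+f_j(\omega)=0$, so all $f_i(\omega)$ vanish. For $\varphi(\omega)=1$, placing $\omega,\omega+t$ at $i,j$ now shows $f_i(\omega)=\gamma$. Thus the equation is $\gamma$ times the equality version of $L(\sigma,\varphi)$.

If we place $t$ at three positions, the left-hand side of $L(\sigma,\varphi)$ equals three. So $F$ is a proper face, and an equation holding on all of $\CTP(d,n)$ has $3\gamma=\gamma$, hence $\gamma=0$ and $c=0$ after our normalization. Both statements follow.

\paragraph{Statement 3.}
By symmetry it suffices to treat $x^1_z\ge0$ for $z\in\F^d$. Its face is proper, since some cyclic transversal starts with $z$. Choose a cyclic $\sigma$ with $w\coloneqq\sigma(1)+z\ne0$. The vertices of the face are given by the cyclic $\tau$ with $\tau(1)\ne w$. Let $c^Tx=\gamma$ hold on the face. Then $\tau=0$ shows $\gamma=0$, and placing any $\omega\ne w$ at two positions shows $f_i(\omega)=0$ for all $i$.

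If $n\ge4$, placing $w$ at two positions other than the first shows $f_i(w)=0$ for all $i\ge2$. If $d\ge2$, the same follows by placing some $\omega\notin\{0,w\}$ at the first position, $w$ at $i$, and $\omega+w$ at a third position. Hence the equation is a multiple of $x^1_z=0$.
\end{proof}

\section{Conclusions}

For rank at most two, a valid inequality normalized at a cheapest transversal can be handled through just two ways of repairing the sum $t$, by $t$ itself and by $u+v$. The normalization is available in every rank, but in $\F^3$ the element $t$ has further decompositions, including some into three linearly independent summands. The LOS inequalities indeed no longer suffice there~\cite[Prop.~5.4]{FKM}. It would be interesting to know whether the analogue of the covering system~\eqref{eq:repair} leads to a description of $\CTP(3,n)$.

\end{document}
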